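\documentclass[a4paper,12pt]{article}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\Be}{\mathrm{Be}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\HH}{\mathcal H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{On the orthogonal determinants of $\Sp_{2n}(2)$ and a reduction of Parker's conjecture to 28 groups}
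\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Richard Parker conjectured that the orthogonal determinant of an orthogonally stable character of a finite group has even valuation at every prime above $2$. We prove this for the groups $\Sp_{2n}(2)$, using a Bessel model and a theta correspondence in characteristic $2$. We go on to prove it for every finite group that has no composition factor among the $26$ sporadic groups, ${}^2F_4(2)'$ and $F_4(2)$. The full conjecture is equivalent to its validity for these $28$ groups.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group and let $\chi$ be the character of a real representation of $G$. One calls $\chi$ \textit{orthogonally stable} if it has no real-valued irreducible constituent of odd degree. In that case the Gram determinants of all invariant non-degenerate symmetric bilinear forms are given by one square class $\det(\chi)\in\Q(\chi)^\times/(\Q(\chi)^\times)^2$, the \textit{orthogonal determinant} \cite{NebeDet,NP}. Parker's conjecture \cite[Conjecture 1.3]{NebeDisc}, which grew out of the computations described in \cite{BNP}, says that $\det(\chi)$ has even valuation at every prime of $\Q(\chi)$ above $2$.

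Nebe \cite{NebeDisc} proved the conjecture for solvable groups. Hoyer proved it for the symmetric groups \cite{HoyerSym}, and deduced it for the alternating groups, the finite Coxeter groups \cite{HoyerThesis} and $\GL_n(q)$ with $q$ odd \cite{HoyerGL}. Let $\mathscr X$ consist of the $26$ sporadic simple groups, ${}^2F_4(2)'$ and $F_4(2)$. We will show the following.

\begin{theorem}\label{Main}
Parker's conjecture holds for every finite group with no composition factor in $\mathscr X$. If it holds for the $28$ groups in $\mathscr X$, then it holds for all finite groups.
\end{theorem}

So the conjecture becomes a finite problem. We do not settle the groups in $\mathscr X$. The proof uses the classification of the finite simple groups, and most of the work goes into one family.

\begin{theorem}\label{MainSp}
Parker's conjecture holds for $\Sp_{2n}(2)$ for all $n$.
\end{theorem}

Our strategy is as follows. The parity in question is a sum of contributions from the real linear characters of a Sylow $2$-subgroup. For most groups of Lie type in characteristic $2$, these characters induce the Gelfand--Graev representations of the Levi subgroups. We move the sum into a Hecke algebra, where it cancels.

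For $\Sp_{2n}(2)$ there are twice as many linear characters, and this argument fails. We express the extra contributions through a second multiplicity-free representation, a Bessel model. The resulting sum is evaluated in a Hecke algebra of type $B$, up to one constant: the ratio of the norms of a Bessel vector and a Whittaker vector. We find its valuation modulo $2$ by lifting to an even orthogonal group.

Several tools are borrowed. Root exchange is taken from \cite{GRS}, in the form given in \cite{GGS}. Comparing Whittaker and Bessel models by a theta lift is a standard device for automorphic forms, see for instance \cite{Furusawa}. In odd characteristic, the passage to the Borel subgroup and then to the Weyl group follows \cite{HoyerNebe,HoyerGL}.

\section{Preliminaries}

Let $K_0$ be the maximal unramified extension of $\Q_2$. We regard character values as lying in its algebraic closure, so a character is $2$-rational if and only if its values lie in $K_0$. Throughout, $K$ is a finite extension of $K_0$ with valuation $\nu:K^\times\twoheadrightarrow\mathbb Z$ and valuation ring $\mathcal O$. The Brauer group of $K$ is trivial, so there are no Schur indices. We write $[P]$ for $1$ or $0$ according to whether a statement $P$ is true or false.

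For a $K$-space $V$ with a non-degenerate symmetric bilinear form we put
\[\partial V:=\nu(\det V)\in\mathbb Z/2\mathbb Z .\]
This is additive on orthogonal sums and vanishes on hyperbolic spaces. Scaling the form by $c$ adds $\nu(c)\dim V$, and $\partial(V\otimes V')=\dim V\cdot\partial V'+\dim V'\cdot\partial V$. If a lattice $\Lambda$ lies in its dual $\Lambda^\#$, then $\partial V$ is the length of $\Lambda^\#/\Lambda$. If $X$ is an invertible skew-adjoint endomorphism, then $\det V=\det X$ up to squares, as alternating matrices have square determinant.

A module for an algebra with an involution $*$ is \textit{orthogonal} if it carries such a form for which $*$ gives the adjoint. For groups we take $g^*=g^{-1}$. Inducing from a subgroup multiplies $\partial$ by the index. For $H\le G$ and $\psi:H\to\{\pm1\}$, we denote the $\psi$-eigenspace by $V_{H,\psi}$. It is non-degenerate.

\begin{definition}
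We call $G$ \textit{good} if $\partial V=0$ for all $K$ and all absolutely irreducible orthogonal $KG$-modules $V$ of even dimension.
\end{definition}

\begin{theorem}[{\cite[Theorem C]{ILNT}}]\label{ILNT}
If an irreducible character $\theta$ of a finite group has odd degree and is not $2$-rational, then $i\in\Q(\theta)$.
\end{theorem}

\begin{lemma}\label{Stable}
If $G$ is good, then $\partial V=0$ for every orthogonal $KG$-module without self-dual absolutely irreducible constituents of odd degree. Moreover, $G$ is good if and only if Parker's conjecture holds for $G$.
\end{lemma}
\begin{proof}
After splitting off hyperbolic summands, we may assume that $V$ is simple. Then $K':=\End_{KG}(V)=K(\theta)$ for an absolutely irreducible constituent $\theta$. If the adjoint involution is trivial on $K'$, the form is the trace of a $K'$-valued form. So $\theta$ is self-dual and has even degree. An invertible skew $X\in\End_{K'}(V)$ then has $K'$-determinant of even valuation, and the same holds for its norm $\det_K X$.

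Otherwise, take a skew $a\in K'^\times$, so that $\det V=N_{K'/K}(a)^{\theta(1)}$. If $\theta(1)$ is odd, Theorem \ref{ILNT} allows us to take $a=i$, since the involution acts on $\Q(\theta)$ as complex conjugation. In all cases $\partial V=0$.

For the last statement, recall from \cite{NebeDet,NP} that $\det(\chi)$ is the determinant of a skew element of $\Q G$. Also, the valuation of $K_0(\chi)$ restricts to a normalized valuation of $\Q(\chi)$, and replacing $\chi$ by its Galois conjugates accounts for all primes above $2$.
\end{proof}

\begin{theorem}[\cite{NebeDisc,HoyerSym,HoyerThesis}]\label{Known}
Solvable groups, alternating groups and finite Coxeter groups are good.
\end{theorem}

In a $2$-group, an abelian group or a group of odd order, every real irreducible character of odd degree is linear. So we obtain:

\begin{corollary}\label{Linear}
Let $V$ be an orthogonal $KG$-module and let $P\le G$ be a $2$-group, abelian, or of odd order. Then $\partial V=\sum_\lambda\partial V_{P,\lambda}$ and $\dim V\equiv\sum_\lambda\dim V_{P,\lambda}$, where $\lambda$ runs over $\Hom(P,\{\pm1\})$.
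\end{corollary}

Here and below, congruences are modulo $2$ unless stated otherwise.

Let $\HH$ be the Iwahori--Hecke algebra over $K$ of a finite Coxeter group, with generators $T_i$, $i\in I$, satisfying $(T_i-q_i)(T_i+1)=0$. For a module $E$ and $\Phi\subseteq I$, let $E^\Phi$ be the subspace on which $T_i=-1$ for all $i\in\Phi$. Let $E^{\ind}$ be the subspace on which $T_i=q_i$ for all $i\in I$.

\begin{lemma}\label{ZeroHecke}
Assume that all $q_i$ are positive even integers. Let $\iota$ be a diagram automorphism with $\iota^2=1$ preserving the parameters, and let $E$ be orthogonal for $T_i^*=T_{\iota i}$. Then
\[\sum_{\Phi=\iota\Phi}\partial E^\Phi=\partial E^{\ind},\qquad\sum_{\Phi=\iota\Phi}\dim E^\Phi\equiv\dim E^{\ind}.\]
\end{lemma}
\begin{proof}
The Poincar\'e polynomials of all parabolic subgroups take odd values. So the idempotents projecting onto $E^{\ind}$ and onto $E^\Phi$ lie in the $\mathcal O$-span $\HH_{\mathcal O}$ of the standard basis. Call the latter $e_\Phi$. The claim is clear for $E=E^{\ind}$, so assume that $E^{\ind}=0$.

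Choose an $\HH_{\mathcal O}$-lattice $\Lambda\subseteq\Lambda^\#$ and put $M=\Lambda^\#/\Lambda$. If $\Phi=\iota\Phi$, then $\partial E^\Phi$ is the length of $e_\Phi M$. In general $e_\Phi M$ is dual to $e_{\iota\Phi}M$. So the first sum is congruent to the sum of the lengths of $e_\Phi M$ over all $\Phi$.

The composition factors of $M$ are simple modules of a $0$-Hecke algebra. By \cite{Norton} each is one-dimensional, with $T_i=-1$ for $i$ in some set $I'$ and $T_i=0$ otherwise. Such a factor contributes $2^{|I'|}$, and $I'\ne\emptyset$ since $E^{\ind}=0$. For the dimensions, use the reduction of $\Lambda$ in place of $M$.
\end{proof}

\section{Models in characteristic 2}

In this section, $G$ is a finite reductive group in characteristic $2$ whose underlying algebraic group has connected center. We refer to \cite{Carter,GM} for its character theory. Let $U$ be the unipotent radical of a Borel subgroup. For a set $J$ of simple roots, let $P_J=U_JL_J$ be the standard parabolic subgroup. Its index is odd. We write $R$ with suitable indices for Harish-Chandra induction.

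\begin{definition}\label{DefModel}
A \textit{model} is a pair of a subgroup $H\le G$ and a character $\psi:H\to\{\pm1\}$ such that, with $H_J:=H\cap L_J$, the following hold.
\begin{enumerate}[label=(\roman*)]
\item Each $\Ind_{H_J}^{L_J}\psi$ is multiplicity-free with $2$-rational constituents. We call these constituents \textit{distinguished}.
\item For $J'\subseteq J$ and each $KL_{J'}$-module $\pi$, there is an isomorphism $\pi_{H_{J'},\psi}\to(R_{L_{J'}}^{L_J}\pi)_{H_J,\psi}$. If $\pi$ is orthogonal, it multiplies the form by $|H_J:H_{J'}|$.
\end{enumerate}
For a $KG$-module $V$ we put $V_J:=(V^{U_J})_{H_J,\psi}$.
\end{definition}

\begin{example}
A non-degenerate character of $U$ gives the \textit{Whittaker model}, for which we write $\Wh_J$ instead of $V_J$. Its distinguished characters are the regular ones. They are $2$-rational, being rational combinations of Deligne--Lusztig characters of tori of odd order. Property (ii) is Rodier's heredity: only the open Bruhat cell supports an eigenvector.
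\end{example}

Fix a model and an absolutely irreducible orthogonal $KG$-module $V$ with cuspidal support $(L,\delta)$. If $\delta$ is not distinguished, then all $V_J$ vanish by (ii). So assume that it is.

Let $\mathfrak a$ be the fixed space of the Weyl group of $L$ in the reflection representation of the Weyl group of $G$. The root hyperplanes cut $\mathfrak a$ into relatively open cones, the \textit{faces}. A face $F$ corresponds to a parabolic subgroup $P_F$ with Levi subgroup $L_F\supseteq L$. Its \textit{type} is the set $J$ for which $P_F$ is conjugate to $P_J$. An element of the relative Weyl group $W(L)$ that fixes a point of $F$ comes from $L_F$ and fixes $F$ pointwise.

By \cite{HL} and \cite[Theorem 8.6]{Lusztig}, the stabilizer $W(\delta)\le W(L)$ is a reflection group on $\mathfrak a$. The endomorphism ring of $R:=R_L^G\delta$ is its Iwahori--Hecke algebra $\HH$, and the parameters $q_i>1$ are powers of $2$. Let $C$ be the fundamental chamber of $W(\delta)$. For $F\subseteq\overline C$, let $\Phi(F)$ index the simple reflections fixing $F$. We regard $E:=\Hom_G(R,V)$ as a simple left $\HH$-module, via the anti-automorphism fixing the $T_i$.

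By (ii), $R_L^{L_F}\delta$ has exactly one distinguished constituent $\pi_F$, and it has multiplicity one. Let $\tau$ be the linear character by which $\HH$ acts on the distinguished constituent of $R$. Let $E^{\tau,\Phi}$ be the subspace of $E$ on which $T_i=\tau(T_i)$ for $i\in\Phi$. The faces $F\subseteq\overline C$ of type $J$ parametrize the distinguished characters of $L_J$ whose cuspidal support is $G$-conjugate to $(L,\delta)$. So $V_J$ is the direct sum of corresponding subspaces $V_F$.

As $V$ is self-dual, the elements of $W(L)$ mapping $\delta$ to its dual $\delta^\vee$ form a coset of $W(\delta)$. Let $\iota$ be the unique element of this coset with $\iota C=C$. Then $\iota^2=1$. We call $F\subseteq\overline C$ \textit{fixed} if $\iota$ fixes it.

\begin{proposition}\label{Faces}
There is a form on $E$, independent of the model, that makes $E$ orthogonal for $T_i^*=T_{\iota i}$ and for which the following hold.
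\begin{enumerate}[label=(\roman*)]
\item $V_J$ is the orthogonal sum of a hyperbolic space and the $V_F$ for the fixed faces $F$ of type $J$.
\item There is a constant $c$ such that every fixed face $F$ of type $J$ satisfies $\dim V_F=\dim E^{\tau,\Phi(F)}$ and
\[\partial V_F=\partial E^{\tau,\Phi(F)}+\bigl(c+d(F)\bigr)\dim V_F,\quad\text{where } d(F):=\nu\bigl(|H_J|/\pi_F(1)\bigr).\]
\item The number of fixed faces with $\Phi(F)=\Phi$ is odd if $\iota\Phi=\Phi$, and zero otherwise.
\end{enumerate}
\end{proposition}
\begin{proof}
The character $\pi_F$ is self-dual if and only if some element of $W(\delta)\iota$ fixes $F$. As $\overline C$ is a fundamental domain, this means that $\iota$ fixes $F$. This gives (i). If $\iota\Phi=\Phi$, the faces in (iii) partition a non-empty relatively open convex cone, so their number is odd by the Euler characteristic.

For (ii), write $R_P\delta$ for the module induced from a parabolic subgroup $P$ with Levi subgroup $L$. We identify $P$ with its open face. Let $\mathcal I_{P'|P}:R_P\delta\to R_{P'}\delta$ be the standard intertwining isomorphism, given by summing over the unipotent radical of $P'$. Up to scalars, these operators are multiplicative along minimal galleries. Crossing a non-reflecting hyperplane and returning gives a scalar, since $\delta$ induces irreducibly to the Levi subgroup of that wall. Hence $\mathcal I_{P''|P'}\mathcal I_{P'|P}$ is proportional to $\mathcal I_{P''|P}$ unless a reflecting hyperplane of $W(\delta)$ separates $P'$ from both $P$ and $P''$ (cf.\ \cite{HL}).

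This identifies all $R_P\delta$ with $P\subseteq C$ with $R$, uniquely up to scalars. On each of them, $T_i$ is proportional to translation by the reflection $s_i$ followed by $\mathcal I_{P|s_iP}$. Translation by $\iota$ gives $A:R_P\delta\to R_{\iota P}\delta^\vee$. Using the natural pairing, we define an invariant form on $R$ by
\[\beta(f,f'):=\langle\mathcal I_{\iota P|P}f,Af'\rangle .\]

The adjoint of $\mathcal I_{P'|P}$ is $\mathcal I_{P|P'}$. So, up to scalars, $\beta$ does not depend on $P\subseteq C$, it equals its transpose, and $T_i^*=T_{\iota i}$. The last scalar is $1$, since the eigenvalues are $-1$ and $q_i>1$. The form is symmetric, because the distinguished constituent occurs once in the orthogonal module $\Ind_H^G\psi$. We give $E$ the form $\tr(\varphi^*\varphi')$.

Let $F$ be fixed and choose $P\subseteq C$ with $F$ in its closure. Then $P_F$ contains the groups $P$ and $\iota P$, so $\beta$ is induced from a form on $R_L^{L_F}\delta$. Hence $R_{L_F}^G\pi_F$ is an orthogonal summand of $R$ on which $\beta$ is induced from a form on $\pi_F$, and $\Hom_G(R_{L_F}^G\pi_F,V)=E^{\tau,\Phi(F)}$.

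Normalize the form on $\pi_F$ so that a $\psi$-eigenvector has norm $1$. By Definition \ref{DefModel}(ii), the induced form is then $c_0|H:H_J|\beta$ up to squares, with $c_0$ independent of $F$. Evaluation at that vector identifies $V_F$ with $\Hom_{L_J}(\pi_F,V^{U_J})$, carrying the form $\tr(\varphi^*\varphi')/\pi_F(1)$. Frobenius reciprocity multiplies the trace form by the odd number $|G:P_J|$. This proves (ii).
\end{proof}

Let $\delta$ lie in the Lusztig series of the semisimple element $s\in L^*$.

\begin{lemma}\label{Defect}
The parity of $d_0(F):=\nu(|L_F^*:C_{L_F^*}(s)|)$ is the same for all fixed faces $F$.
\end{lemma}
\begin{proof}
Let $U^*$ be the unipotent radical of a parabolic subgroup of $G^*$ with Levi subgroup $L_F^*$. Then $C_{U^*}(s)C_{L_F^*}(s)$ is parabolic in $C_{G^*}(s)$, so
\[d_0(\{0\})-d_0(F)=\nu(|U^*:C_{U^*}(s)|).\]
As $\pi_F$ is self-dual, $s$ is conjugate to $s^{-1}$ in $L_F^*$. Also, $s$ has odd order. So on each factor of an $L_F^*$-invariant elementary abelian series of $U^*$, the eigenvalues of $s$ other than $1$ come in pairs. By coprime action, $|U^*:C_{U^*}(s)|$ is a power of $4$.
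\end{proof}

The degree of the regular character $\pi_F$ has the same $2$-part as $|C_{L_F^*}(s)|$. So for the Whittaker model we have $d=d_0$, and $\tau(T_i)=-1$ for all $i$.

\begin{proposition}\label{Even}
The simple groups of Lie type in characteristic $2$ other than $\Sp_{2n}(2)'$, $G_2(2)'$, $F_4(2)$ and ${}^2F_4(2)'$ are good.
\end{proposition}
\begin{proof}
Such a group is normal of odd index in the group $G$ of adjoint type. By inducing modules and applying Lemma \ref{Stable}, it suffices to treat $G$. Outside the listed cases, the linear characters of $U$ are trivial on the non-simple root subgroups \cite[Lemma 7]{Howlett}. Those with support $J$ form one orbit under the maximal torus, and this orbit has odd length. Corollary \ref{Linear} therefore gives $\partial V=\sum_J\partial\Wh_J$ and $\dim V\equiv\sum_J\dim\Wh_J$.

We may assume that $\delta$ is regular. Proposition \ref{Faces} and Lemmas \ref{Defect} and \ref{ZeroHecke} give $\dim V\equiv\dim E^{\ind}$ and $\partial V=\partial E^{\ind}+c'\dim E^{\ind}$ for some $c'$. If $\dim V$ is even, then $E^{\ind}=0$, since $E$ is simple.
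\end{proof}

\section{Proof of Theorem \ref{MainSp}}

We regard $G=G_n=\Sp_{2n}(2)$ as the Chevalley group of type $B_n$ over $\mathbb F_2$, with root elements $x_\alpha$ and simple roots $\alpha_0=\e_1$ and $\alpha_i=\e_{i+1}-\e_i$. Let $G_r$ be the subgroup belonging to $\e_1,\dots,\e_r$. We write $J=(r;\mu)$ if $L_J=G_r\times\GL_{\mu_1}(2)\times\GL_{\mu_2}(2)\times\cdots$, in the order of the coordinates. All characters of these groups are $2$-rational, since Jordan decomposition is Galois equivariant \cite{SV} and unipotent characters of classical groups are rational. So we take $K=K_0$.

Define the \textit{degree} of a root by the linear form $h(\e_i)=i-1$. The roots of degree $1$ are $\alpha_1,\dots,\alpha_{n-1}$, $\e_2$ and $\e_1+\e_2$. Let $N$ be generated by the root elements of positive degree. Then $P_0:=N\rtimes G_1$ is a parabolic subgroup, and $G_1\cong\mathfrak S_3$.

\begin{definition}
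Let $\psi^-$ be the linear character of $N$ that is $-1$ on the root elements of degree $1$ and $1$ on the others. Let $\psi^+$ be the one that is $-1$ exactly on the root elements for $\e_2,\alpha_2,\dots,\alpha_{n-1}$.
\end{definition}

Four linear characters of $N$ differ from $\psi^-$ at most on the roots $\e_2\pm\e_1$. By the commutator relations, $G_1$ fixes $\psi^-$ and permutes the other three transitively. For $\eta=\pm1$, let $\psi_\eta$ be the extension of $\psi^-$ to $P_0$ with $\psi_\eta(x_{\e_1})=\eta$. Both restrict to the same character $\psi$ of $H:=N\rtimes C_3$.

\begin{lemma}\label{Bessel}
The pair $(H,\psi)$ is a model.
\end{lemma}
\begin{proof}
On $L_J$ the pair is the product of the same pair for $G_r$ with Whittaker pairs. So it suffices to check both conditions for $L_J=G$.

(i) We use Gelfand's trick on $\Ind_H^G\psi=\Ind_{P_0}^G\psi_1\oplus\Ind_{P_0}^G\psi_{-1}$. Let $w$ be an element of the Weyl group such that $\psi_\eta$ and ${}^w\psi_{\eta'}$ agree on $P_0\cap{}^wP_0$. Put $y_j=h(w^{-1}\e_{j+1})$, so that $|y_0|,\dots,|y_{n-1}|$ is a permutation of $0,\dots,n-1$. If $h(\alpha)=1$, then $h(w^{-1}\alpha)\le1$. Hence
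\[y_1\le1-|y_0|\qquad\text{and}\qquad y_j\le y_{j-1}+1 .\]
So the sequence can rise only in steps of one, and no absolute value repeats. Up to the sign of $y_0$, it therefore starts with $(0,1,\dots,c)$ or $(-c,\dots,-1,0)$. It continues with runs $(-c',\dots,-c-1)$, $(-c'',\dots,-c'-1)$, and so on. In each case $P_0wP_0$ contains an element of order at most $2$.

If $y_0=0$, the root $\e_1$ shows that $\eta=\eta'$. Otherwise, the roots $-\e_1$ and $\e_{c+1}$ show that $\eta$ and $\eta'$ both equal the value of $\psi^-$ in degree $c$. Thus the two induced modules are disjoint. The anti-automorphism $g\mapsto g^{-1}$ acts trivially on their Hecke algebras, so these are commutative.

(ii) The unipotent radical of ${}^wP_{J'}$ is generated by the $x_\alpha$ with $y(\alpha)>0$ for some linear form $y$. The double coset $P_0wP_{J'}$ can support an eigenvector only if $y(\alpha)\le0$ for all roots of degree $1$. Then $y$ is antidominant up to the sign of $y(\e_1)$, so we may take ${}^wP_{J'}$ to be the opposite parabolic subgroup $P^-$. Now $P_0P^-=HP^-$ and $H\cap P^-=H_{J'}$. So the eigenvectors in $\Ind_{P^-}^G\pi$ are the sums $\sum_{g\in H/H_{J'}}\psi(g)g\otimes x$ with $x\in\pi_{H_{J'},\psi}$. Finally, the longest element conjugates $P^-$ to $P_{J'}$ and maps $(H_{J'},\psi)$ to an $L_{J'}$-conjugate.
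\end{proof}

We call this the \textit{Bessel model} and write $\Be_J$ for its spaces $V_J$. Note that $\Be_J=\Wh_J$ if $r=0$. For a $G_r$-module $Y$, we write $\Be(Y)$ and $\Wh(Y)$ for the spaces belonging to the set of all simple roots of $G_r$. The character $\psi^+$ gives nothing new:

\begin{lemma}\label{Exchange}
Let $r\ge1$ and let $Y$ be an orthogonal $KG_r$-module. Then $Y_{N,\psi^+}$ is isometric to $\Wh(Y)\perp\Wh_{(r-1;1)}(Y)$ with the form scaled by $2^{r-1}$.
\end{lemma}
\begin{proof}
For $t\in\frac12\mathbb Z$, let $h_t$ agree with $h$ except that $h_t(\e_1)=t$. Put $N_t=\langle x_\alpha\mid h_t(\alpha)\ge1\rangle$. The rule defining $\psi^+$ gives a character of each $N_t$. Let $Y_t$ be its eigenspace.

Let $t=j+\frac12$ with $0\le j\le r-2$. Exactly two roots have $h_t$-value $\frac12$. They are $\beta=\e_{j+2}-\e_1$ and $\gamma=\e_1-\e_{j+1}$, where we read $\gamma=\e_1$ if $j=0$. We have $N_j=N_t\langle x_\beta\rangle$ and $N_{j+1}=N_t\langle x_\gamma\rangle$. The involutions $x_\beta$ and $x_\gamma$ preserve $Y_t$, with fixed spaces $Y_j$ and $Y_{j+1}$. They anticommute on $Y_t$, since $\psi^+([x_\beta,x_\gamma])=-1$. So $1+x_\gamma:Y_j\to Y_{j+1}$ is a bijection that doubles the form.

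Finally, a permutation of the coordinates turns $N_{r-1}$ into the subgroup of index $2$ in $U$ omitting $\alpha_{r-1}$. It turns $\psi^+$ into the restriction of the non-degenerate character. The two extensions to $U$ give the two summands.
\end{proof}

\begin{lemma}\label{Formula}
Let $V$ be an orthogonal $KG$-module. With $J=(r;\mu)$ we have
\begin{align*}
\partial V&=\sum_J\partial\Be_J+\sum_{J:\,r\ge1}(r-1)\dim\Wh_J+\sum_{J:\,\mu_1=1}\bigl(\partial\Wh_J+r\dim\Wh_J\bigr),\\
\dim V&\equiv\sum_J\dim\Be_J+\sum_{J:\,\mu_1=1}\dim\Wh_J .
\end{align*}
\end{lemma}
\begin{proof}
We apply Corollary \ref{Linear} to $U$. The $2^n$ characters that are trivial on all non-simple root elements contribute $\sum_J\partial\Wh_J$. For $n\ge2$ we have $|U:U'|=2^{n+1}$ by \cite{Cabanes}. So the remaining characters are $-1$ on the root elements for $\e_2$ and $\e_1+\e_2$, arbitrary on the simple ones, and $1$ on the others.

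Group them in fours by their values on $\alpha_2,\dots,\alpha_{n-1}$. These groups correspond to the sets $J$ with $r\ge2$. Let $Y$ be the $G_r$-module of Whittaker vectors in $V^{U_J}$ for the general linear factors. The group of $J$ contributes $\partial Y_{N,\psi^-}+\partial Y_{N,\psi^+}$. By Corollary \ref{Linear} for $C_3$ and Lemma \ref{Exchange}, this equals
\[\partial\Be_J+\partial\Wh_J+\partial\Wh_{J^-}+(r-1)(\dim\Wh_J+\dim\Wh_{J^-}),\]
where $J^-=(r-1;1,\mu)$. For $r=1$ the same expression is $2\,\partial Y=0$, so we may sum over all $r\ge1$. The first formula follows. The second is obtained in the same way.
\end{proof}

We next identify the distinguished characters. The centralizer of a semisimple element of $G^*$ is $\Sp_{2k}(2)\times D$, where $D$ is a product of general linear and unitary groups. We label the unipotent principal series characters of $\Sp_{2k}(2)$ by bipartitions, with $((k),\emptyset)$ trivial. For $k\ge2$ there are exactly five unipotent characters of odd degree \cite{Cabanes}. Four of them have the labels
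\begin{equation}\label{OddList}
((k),\emptyset),\quad((k-1),(1)),\quad((k-1,1),\emptyset),\quad(\emptyset,(k)).
\end{equation}
The fifth lies in the Harish-Chandra series of the cuspidal unipotent character $\theta_{10}$ of $\Sp_4(2)$, which has degree $1$. It belongs to the index character of the Hecke algebra of that series, which has type $B_{k-2}$ and parameters $8,2,\dots,2$. For $k\le1$, and for $D$, only the trivial unipotent character has odd degree.

\begin{lemma}\label{Constituents}
A character of $G$ is distinguished for the Bessel model if and only if its Jordan correspondent is $\rho\boxtimes\mathrm{St}_D$, where either $\rho$ has the label $((1^k),\emptyset)$, or $k\ge2$ and $\rho$ belongs to the sign character in the series of $\theta_{10}$.
\end{lemma}
\begin{proof}
By Definition \ref{DefModel}(ii), the Alvis--Curtis dual $\Xi$ of $\Ind_H^G\psi$ is the alternating sum of the $R_{L_J}^G\Ind_{H_J}^{L_J}\psi$. Its coefficients lie in $\{0,\pm1\}$. Similarly, the dual $\Xi'$ of the Gelfand--Graev character of $G_{n-1}$ is a signed sum of all semisimple characters. Lemma \ref{Formula} says that
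\[\langle\chi,\Xi\rangle\equiv\chi(1)+\langle\chi,R_{G_{n-1}}^G\Xi'\rangle .\]
The character $R_{G_{n-1}}^G\Xi'$ has coefficients in $\{0,\pm1\}$. Its constituents have $k\ge1$, are trivial on $D$, and carry one of the first three labels in \eqref{OddList}, the third being absent for $k=1$. So the constituents of $\Xi$ are trivial on $D$, and on $\Sp_{2k}(2)$ they are $(\emptyset,(k))$ or the fifth character above. Applying duality gives the claim.
\end{proof}

\begin{example}
For $G_2\cong\mathfrak S_6$ the module $\Ind_H^G\psi$ has dimension $30$. Its constituents have degrees $9$ and $10$ for $k=0$, degree $5$ for $k=1$, and degrees $5$ and $1$ for $k=2$.
\end{example}

A regular character with $k=0$ thus has both a Bessel line and a Whittaker line. Harish-Chandra theory cannot compare their norms, since the character may be cuspidal.

\begin{proposition}\label{Theta}
Let $r\ge1$ and let $\pi$ be an orthogonal $KG_r$-module affording a regular character with $k=0$. Then $\partial\Be(\pi)=\partial\Wh(\pi)+r-1$.
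\end{proposition}
\begin{proof}
For $r=1$ the module $\pi$ is one-dimensional. So let $r\ge2$ and $G=G_r$. As $k=0$, we have $\Wh_{(r-1;1)}(\pi)=0$. By Lemma \ref{Exchange}, $\pi_{N,\psi^+}$ is a line, and we have to show that $\partial\Be(\pi)=\partial\pi_{N,\psi^+}$. Let $P_0$ act on $\Be(\pi)$ by $\psi_\eta$.

Let $X_0$ be the quadratic plane over $\mathbb F_2$ that is hyperbolic if $\eta=1$ and anisotropic if $\eta=-1$. Let $X=X_0\perp\langle e_2,f_2\rangle\perp\dots\perp\langle e_r,f_r\rangle$ with hyperbolic pairs $e_i,f_i$. Denote the quadratic form by $Q$ and its polar form by $b$. Choose $e_1\in X_0$ with $Q(e_1)=1$, and let $t\in\mathrm O(X)$ be the transvection along $e_1$.

Let $Z$ be the unipotent radical of the stabilizer of the flag $\langle e_r\rangle\subset\dots\subset\langle e_r,\dots,e_2\rangle$. It is generated by the Eichler transformations $u_{i,x}$ for $i\ge2$ and $x$ in the sum of the planes preceding $\langle e_i,f_i\rangle$. On $e_i^\perp$ these act by $y\mapsto y+b(y,x)e_i$. The rule $\lambda(u_{i,x})=(-1)^{b(x,e_{i-1})}$ defines a non-degenerate character of $Z$ that is fixed by $t$.

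We use the Weil representation $\omega$ of $G\times\mathrm O(X)$ on the space $K[X^r]$ of functions of $(x_1,\dots,x_r)$, with its standard form. The group $\mathrm O(X)$ acts by permutations. The root elements for $\e_i$ and $\e_i+\e_j$ multiply by $(-1)^{Q(x_i)}$ and $(-1)^{b(x_i,x_j)}$. The one for $\e_i-\e_j$ substitutes $x_j+x_i$ for $x_j$. The reflection in $\e_i$ acts by a normalized Fourier transform in $x_i$. This representation is the tensor product of those for the planes. For the anisotropic plane it is the restriction of the Weil representation of $\mathrm{GU}_{2r}(2)$, see \cite{Gerardin}. For a hyperbolic plane, write $x_j=a_je+c_jf$. Then the Fourier transform in $a$ turns it into the permutation module on the natural module $\{(\hat a,c)\}=\mathbb F_2^{2r}$ of $G$.

Put $\Theta:=\Hom_G(\pi,\omega)$. This is an orthogonal module for $\mathrm O(X)$.

\textit{Step 1. The module $\Theta$ embeds in $\Ind_{Z\langle t\rangle}^{\mathrm O(X)}\lambda$, where $\lambda(t)=1$.}
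As $\pi$ is regular, $\Theta$ embeds in $\Wh(\omega)$. A function in $\Wh(\omega)$ is supported on pairwise orthogonal tuples with $Q(x_1)=1$ and $Q(x_j)=0$ for $j\ge2$. These tuples are linearly independent. Otherwise, some $U$-translate has $x_j=0$ with $j\ge2$ and is fixed by $x_{\alpha_{j-1}}$. By Witt's theorem, the tuples form the $\mathrm O(X)$-orbit of $(e_1,\dots,e_r)$. The stabilizer of this tuple modulo unitriangular substitutions is $Z\langle t\rangle$, and it acts through $\lambda$.

\textit{Step 2. Up to a common scalar on the forms,}
\[\omega_{Z,\lambda}\cong\Ind_{P_0}^G\psi_\eta\perp\Ind_U^G\lambda^+,\]
\textit{where $\lambda^+$ extends a $G_1$-conjugate of $\psi^+$, and $t$ acts on the summands by $-1$ and $1$.}
Write $X=X'\perp\langle e_r,f_r\rangle$, so that $\omega=K[X'^r]\otimes K[\mathbb F_2^{2r}]$. The $u_{r,x}$ preserve the fiber over each vector $(\hat a,c)$. They act trivially on the fiber over $0$. On the fiber over the non-zero $U$-fixed vector, which has $\hat a=(0,\dots,0,1)$ and $c=0$, they multiply by $(-1)^{b(x,x_r)}$. As $G$ is transitive on the non-zero vectors, their $\lambda$-eigenspace is
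\[\Ind_{P_{(r-1;1)}}^GK[X'^{\,r-1}\times\{e_{r-1}\}].\]

Here $G_{r-1}$ acts by the Weil representation for $X'$. If $r\ge3$, we repeat the argument. After the next Fourier transform, the root elements for $\e_r$, $\e_r+\e_j$ and $\e_r-\e_j$ act by $1$, $(-1)^{c_j}$ and $(-1)^{\hat a_j}$. On the next chosen fiber, only $x_{\alpha_{r-1}}$ among them acts non-trivially. We arrive at $\omega_{Z,\lambda}=\Ind_{P_0}^GK[X_0]$.

On $K[X_0]$, the root elements for $\e_2,\alpha_2,\dots,\alpha_{r-1}$ act by $-1$. The one for $\alpha_1$ translates by $e_1$. Those for $\e_1+\e_2$ and $\e_1$ multiply by $(-1)^{b(e_1,\cdot)}$ and $(-1)^Q$. The other positive root elements act trivially. Write $X_0=\{0,e_1,y,y+e_1\}$. Then
\[\mathbf 1_0\pm\mathbf 1_{e_1},\qquad\mathbf 1_y\pm\mathbf 1_{y+e_1}\]
is an orthogonal basis of $N$-eigenvectors, all of norm $2$. The vector $\mathbf 1_y-\mathbf 1_{y+e_1}$ affords $\psi_\eta$, since $(-1)^{Q(y)}=\eta$, and $t$ negates it. The other three afford the conjugates of $\psi^+$ and are fixed by $t$. This proves Step 2.

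\textit{Step 3.} By Frobenius reciprocity, $\Theta_{Z,\lambda}$ is the orthogonal sum of $\Be(\pi)$, where $t=-1$, and $\pi_{U,\lambda^+}$, where $t=1$. The two forms are scaled by a common constant and by the odd numbers $|G:P_0|$ and $|G:U|$. In particular $\Theta\ne0$. The second summand has dimension at most $1$, and by Step 1 every absolutely irreducible constituent of $\Theta$ contributes to it. So $\Theta$ is absolutely irreducible, $\dim\Theta_{Z,\lambda}=2$, and
\[\partial\Theta_{Z,\lambda}=\partial\Be(\pi)+\partial\pi_{N,\psi^+}.\]

Let $\Omega$ be the kernel of the Dickson invariant. It has index $2$ in $\mathrm O(X)$ and does not contain $t$. The pair $(Z,\lambda)$ is its Whittaker model. Hence $\Theta|_\Omega$ is the sum of two distinct regular modules. They are defined over $K$ and exchanged by $t$. If $z$ is a Whittaker vector in one of them, then $z,tz$ is a basis of $\Theta_{Z,\lambda}$. If the two modules are self-dual, these vectors are orthogonal and have equal norm. Otherwise both are isotropic. In either case $\partial\Theta_{Z,\lambda}=0$.
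\end{proof}

We need one computation in the Hecke algebra $\HH_1$ of type $B_k$, $k\ge1$, with generators $T_0,\dots,T_{k-1}$ and all parameters equal to $2$. Let $E$ be a simple orthogonal module with label $\lambda$, where $T_i^*=T_i$. Let $\tau$ be the linear character with label $((1^k),\emptyset)$, so $\tau(T_0)=2$ and $\tau(T_i)=-1$ for $i>0$. We define subspaces of $E$ by the following conditions:
\[
\begin{array}{llll}
A_m: & T_i=\tau(T_i)\text{ for }i<m, & T_i=2\text{ for }i>m & (0\le m\le k),\\
S_m: & T_i=-1\text{ for }i<m, & T_i=2\text{ for }i>m & (0\le m\le k),\\
S_m^-: & T_i=-1\text{ for }i<m, & T_i=2\text{ for }i>m+1 & (0\le m<k),\\
S_m^+: & T_i=-1\text{ for }i<m, & T_i=2\text{ for }m<i<k-1 & (0\le m<k).
\end{array}
\]

\begin{lemma}\label{TypeB}
\begin{enumerate}[label=(\roman*)]
\item We have $\dim S_m^-=\dim S_m^+$ and
\[\partial S_m^-=\partial S_m^++(k-m)(\dim S_m^++\dim S_m).\]
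\item If $k\ge2$ and $\lambda$ is not in \eqref{OddList}, then $\sum_m\dim A_m$ is even and $\sum_m\partial A_m=\dim A_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $j=k-m$. The element $T=T_{m+1}\cdots T_{k-1}$ maps $S_m^+$ onto $S_m^-$. The product $T^*T$ is $2^{j-1}$ times the last Jucys--Murphy element of the algebra of type $A_{j-1}$ generated by $T_{m+1},\dots,T_{k-1}$. Only the partitions $(j)$ and $(j-1,1)$ contribute to $S_m^+$. So $T^*T$ acts by $2^{2j-2}$ on $S_m$ and by $2^{j-2}$ on its complement in $S_m^+$.

(ii) By Pieri's rule, all $A_m$ vanish unless $\lambda=((a,1^l),(b))$ with $a\ge1$ and $b,l\ge0$. In that case $A_l$ and $A_{l+1}$ are lines, and the other $A_m$ vanish. We may work over $\Q$ with a definite form.

We use the seminormal basis \cite[Section 10.1]{GP}. It is orthogonal and indexed by the standard bitableaux. A box of content $c$ has \textit{residue} $2^{1+c}$ in the first component and $-2^c$ in the second. Let $y$ span $A_l$. Its tableaux have $1,\dots,l$ in the first column of the first component. So they correspond to orderings $z=(z_1,\dots,z_j)$ of the $j=a+b$ remaining residues
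\[z_*=2^{1-l},\qquad2^2,\dots,2^a,\qquad-1,\dots,-2^{b-1}.\]

The projection $(T_{l+i}+1)/3$ fixes $y$, and its diagonal entry at $z$ is $\frac{z_i-2z_{i+1}}{3(z_i-z_{i+1})}$. So the norm of the $z$-component of $y$ is proportional to
\[\prod_{i<i'}\frac{z_i-2z_{i'}}{z_i-z_{i'}}.\]
This product vanishes for the non-standard orderings. Its sum over all orderings of any $j$ distinct numbers is $\prod_{i=1}^j(2^i-1)$, see \cite[III (1.4)]{Macdonald}.

Let $y'$ be the sum of the components of $y$ with $z_1=z_*$. Then $y'\in A_{l+1}$, and
\[
\frac{\langle y',y'\rangle}{\langle y,y\rangle}=\frac1{2^j-1}\prod_{z_i\ne z_*}\frac{z_*-2z_i}{z_*-z_i}=\frac{2^{a+l}-1}{(2^{a+b}-1)(2^{l+1}-1)}\cdot\frac{2+2^{b+l}}{2+2^l}.
\]
So $\partial A_l+\partial A_{l+1}=\nu(2+2^{b+l})-\nu(2+2^l)$. For $l\ge2$ this is $0$. For $l=1$ our assumption gives $b\ge1$, and the value is $-1$. For $l=0$ it gives $b\ge2$, and the value is $1$. In each case the value is congruent to $\dim A_1=[l\le1]$.
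\end{proof}

\begin{proof}[Proof of Theorem \ref{MainSp}]
Let $V$ be absolutely irreducible and orthogonal of even dimension, with cuspidal support $(L,\delta)$. If $\delta$ is distinguished for neither model, then $\partial V=0$ by Lemma \ref{Formula}. By Lemma \ref{Constituents}, two cases remain.

\textit{Case 1. The Jordan correspondent of $\delta$ is $\theta_{10}$ times the trivial character of a torus.} Then all $\Wh_J$ vanish, and $\tau$ is the sign character for the Bessel model. Every face $F$ has $r\ge2$, so $|H_J|_2=|L_J|_2/2$. Let $\Sp_{2m}(2)$ be the symplectic factor of $C_{L_F^*}(s)$. On this factor, the degree of the Jordan correspondent of $\pi_F$ has $2$-part $8^{m-2}2^{(m-2)(m-3)}=2^{m^2-2m}$. Hence $d(F)=d_0(F)-1+2m$, which has constant parity on the fixed faces. As in Proposition \ref{Even}, we get $E^{\ind}=0$ and $\partial V=0$.

\textit{Case 2. The character $\delta$ is regular.} Then it is distinguished for both models. Let $k$ be the number of factors $\GL_1(2)$ of $L$. The space $\mathfrak a=\mathbb R^k\times\mathfrak a'$ has one coordinate for each general linear factor. Accordingly $\HH=\HH_1\otimes\HH'$ and $E=E_1\otimes E'$. On $\overline C$ the first $k$ coordinates satisfy $0\le y_1\le\dots\le y_k$, and $\iota$ fixes them. By Lemma \ref{Constituents}, the character $\tau$ of the Bessel model is the character $\tau$ above on $\HH_1$ and the sign character on $\HH'$.

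Let $F$ be a fixed face of type $(r;\mu)$ with $\Phi(F)=\Phi=(\Phi_1,\Phi')$. Let $m$ be the number of $y_i$ that vanish on $F$. It depends only on $\Phi_1$. We record three facts.

(a) We have $r\equiv n-k+m$. Indeed, the general linear factors of $\pi_F$ are self-dual. So the eigenvalues of their semisimple labels come in inverse pairs, apart from $k-m$ eigenvalues equal to $1$.

(b) There are constants $c_W$ and $c_B$ such that $\partial V_F$ equals
\[\partial E^\Phi+c_W\dim E^\Phi\qquad\text{and}\qquad\partial E^{\tau,\Phi}+\bigl(c_B+[r=0]+[m=1]\bigr)\dim E^{\tau,\Phi}\]
for the Whittaker and the Bessel model, respectively. This follows from Proposition \ref{Faces} and Lemma \ref{Defect}, once we compare the two values of $d(F)$. For the Bessel model, $|H_J|_2=|L_J|_2/2^{[r\ge1]}$. The degree of the regular $\pi_F$ divided by that of the Bessel $\pi_F$ is a quotient of Poincar\'e polynomials of type $B_m$, namely
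\[\prod_{j=0}^{m-1}\frac{1+2^{1-j}}{1+2^{-1-j}}.\]
Its valuation is $1$ for $m=1$ and $2m$ otherwise.

(c) Let $\Phi=\iota\Phi$. The number of fixed faces with $\Phi(F)=\Phi$ and $\mu_1=1$ is odd if $m<k$ and $m+1\notin\Phi_1$, and zero otherwise. Indeed, $\mu_1=1$ says that $y_{m+1}$ is smaller than the absolute values of all other non-zero coordinates. Deleting $y_{m+1}$ maps these faces bijectively onto the faces partitioning a relatively open convex cone, as in Proposition \ref{Faces}(iii).

We insert this into Lemma \ref{Formula}. The terms $[r=0]$ in (b) extend its second sum to all $J$. We obtain sums over $\Phi=\iota\Phi$ whose coefficients depend only on $\Phi_1$. If $E'$ is not the index module, then summing over $\Phi'$ gives $\partial V=0$ by Lemma \ref{ZeroHecke}.

So let $E'$ be the index module, and identify $E$ with $E_1$. The Jordan correspondent of $V$ is trivial on $D$ and has the label $\lambda$ of $E$ on $\Sp_{2k}(2)$. As $\dim V$ is even, $k\ge1$ and $E^{\ind}=0$. For each $m$ we apply Lemma \ref{ZeroHecke} to the remaining generators of type $A$. This gives
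\begin{align*}
\partial V={}&\sum_{m=0}^k\Bigl(\partial A_m+(c_B+[m=1])\dim A_m+(n-k+m-1)\dim S_m\Bigr)\\
&+\sum_{m=0}^{k-1}\Bigl(\partial S_m^-+(c_W+n-k+m)\dim S_m^-\Bigr).
\end{align*}

We replace $S_m^-$ by $S_m^+$, using Lemma \ref{TypeB}(i). The coefficients of $\dim S_m$ and $\dim S_m^+$ become $n-1$ and $c_W+n$. Let $E^\circ$ be the subspace on which $T_0,\dots,T_{k-2}$ act by $2$. Lemma \ref{ZeroHecke}, for the types $A$, $B_k$ and $B_{k-1}$, shows that
\[\sum_m\dim S_m\equiv0,\qquad\sum_m\partial S_m^+=\partial E^\circ,\qquad\sum_m\dim S_m^+\equiv\dim E^\circ .\]
Therefore
\begin{equation}\label{Final}
\partial V=\sum_m\bigl(\partial A_m+c_B\dim A_m\bigr)+\dim A_1+\partial E^\circ+(c_W+n)\dim E^\circ .
\end{equation}

Let $k\ge2$. Then $\lambda$ is not in \eqref{OddList}, since $\dim V$ is even. So $E^\circ=0$ by the branching rule, and $\partial V=0$ by Lemma \ref{TypeB}(ii).

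Let $k=1$. Then $E$ is the sign module, $A_0=E^\circ=E$ and $A_1=0$. So \eqref{Final} reads $\partial V=c_B+c_W+n$. Take a fixed face $F$ with $\Phi(F)=\emptyset$. The two spaces $V_F$ are the Bessel line and the Whittaker line of the same copy of $\pi_F$. If $r=0$ they coincide. If $r\ge1$, Proposition \ref{Theta} applies to the factor $G_r$. In both cases (b) gives $c_B+c_W\equiv r-1$, which is congruent to $n$ by (a). So $\partial V=0$.
\end{proof}

\section{Proof of Theorem \ref{Main}}

It remains to treat odd characteristic and to reduce to simple groups. We fix an odd prime $p$.

\begin{lemma}\label{OddHecke}
Let $\HH$ be the Iwahori--Hecke algebra of a Weyl group $W$ with parameters $p^{a_i}$, $a_i\ge1$. Assume that the two exponents on each component of type $G_2$ have equal parity. Let $E$ be orthogonal for $T_i^*=T_i$, and let all its absolutely irreducible constituents have even degree. Then $\partial E=0$.
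\end{lemma}
\begin{proof}
As in Lemma \ref{Stable}, we may assume that $E$ is absolutely irreducible. By the rule for tensor products, we may assume that $W$ is irreducible. By \cite[Section 9.3]{GP}, the corresponding module of the generic algebra with parameters $x^{a_i}$ is defined over $\Q(x)$, except in degree $512$ for $E_7$ and degree $4096$ for $E_8$.

The algebra $\HH$ reduces to the group algebra of $W$ in characteristic $2$. The exceptional modules reduce to the Steinberg modules of $\Sp_6(2)$ and $\Omega_8^+(2)$, which are simple of even dimension. For them, $\Lambda^\#/\Lambda$ has even length for any invariant lattice $\Lambda\subseteq\Lambda^\#$.

In the other cases, represent the generic Gram determinant by a square-free $f\in\Q[x]$. Suppose that the algebra is semisimple at $x=x_0$. Then some skew element acts invertibly on the specialized module. Its generic determinant is $fg^2$ with $g\in\Q[x]$. So $f(x_0)\ne0$, and $f(x_0)$ is the specialized determinant up to squares. This applies to $x_0=1$ and to all $x_0\ne0$ that are not roots of unity. Hence $f$ is a product of a constant, possibly $x$, and cyclotomic polynomials $\phi_d$ with $d\ge2$.

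The bar involution $x\mapsto x^{-1}$, $T_i\mapsto T_i^{-1}$ commutes with $*$. It preserves each simple module, as one sees at $x=1$. By Galois descent there is a bar-invariant skew element with non-zero determinant. This determinant lies in $\Q(x+x^{-1})$, so it has even order at $x=-1$. Thus $\phi_2\nmid f$.

For $d\ge3$, the numbers $\phi_d(p)$ and $\phi_d(1)$ are both odd or both twice an odd number. So $\nu(f(p))=\nu(f(1))$, and this is even by Theorem \ref{Known}.
\end{proof}

\begin{proposition}\label{Odd}
Let $G$ be a finite group of Lie type in characteristic $p$, arising from a simple, simply connected algebraic group. Then $G$ is good.
\end{proposition}
\begin{proof}
Let $UT$ be a Borel subgroup and let $V$ be absolutely irreducible and orthogonal of even dimension. By Corollary \ref{Linear} for $U$ and $T$, we have $\partial V=\sum_\lambda\partial V_{UT,\lambda}$ with $\lambda\in\Hom(T,\{\pm1\})$, and likewise for the dimension. We may assume that some $\lambda$ occurs. Those that occur form one orbit of the Weyl group. The standard intertwining operators between their eigenspaces, for simple reflections moving $\lambda$, multiply the forms by powers of $p$. So we may assume that the orbit has odd length. Then $E:=V_{UT,\lambda}$ has even dimension and $\partial V=\partial E$.

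The space $E$ is an absolutely simple module for the Hecke algebra of $(UT,\lambda)$. By \cite{HL} we have $W(\lambda)=W_0\rtimes C$, and this algebra is $\bigoplus_{c\in C}\HH a_c$. Here $\HH$ is an Iwahori--Hecke algebra of $W_0$ as in Lemma \ref{OddHecke}; type $G_2$ occurs only with the parameters $(q,q)$ or $(q,q^3)$. The $a_c$ normalize $\HH$ and satisfy $a_ca_{c'}\in K^\times a_{cc'}$, and $a_c^*a_c$ is a power of $p$.

The group $C$ is an elementary abelian $2$-group. To see this, take a regular embedding and extend $\lambda$ to $\tilde\lambda$ on the larger torus $\tilde T$. Then $W_0$ is the stabilizer of $\tilde\lambda$ (cf.\ \cite[Section 5]{MS}). As $\tilde\lambda^2$ is invariant, $w\mapsto{}^w\tilde\lambda/\tilde\lambda$ embeds $C$ in $\Hom(\tilde T/T,\{\pm1\})$.

The $\HH$-constituents of $E$ are $C$-conjugate. By Lemma \ref{OddHecke} we may assume that they have odd degree, so that they are defined over $\Q$. The number of isotypic components is a power of $2$, and they all have the same value of $\partial$. So we may assume that $E=E_0\otimes M$ with $E_0$ simple of odd dimension.

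Write $a_c=a_c'\otimes a_c''$. A similitude in odd dimension has square multiplier, so we can take $a_c'$ to be an isometry. The $a_c''$ are then similitudes with unit multiplier and scalar square, so each is self-adjoint or skew. They span $\End(M)$, and $\dim M\ge2$, so one of them is skew. Its determinant is a unit. Hence $\partial E=\partial M=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Note that $\Sp_4(2)'\cong\mathfrak A_6$, $G_2(2)'\cong\mathrm{PSU}_3(3)$ and ${}^2G_2(3)'\cong\mathrm{PSL}_2(8)$. By Theorems \ref{MainSp} and \ref{Known} and Propositions \ref{Even} and \ref{Odd}, every simple group outside $\mathscr X$ is good.

Let $\mathscr C$ be either the class of all finite groups or the class of those without composition factors in $\mathscr X$. It is closed under normal subgroups and quotients. It is also closed under subgroups of odd index. By induction, this needs to be checked only for the maximal subgroups of odd index in simple groups outside $\mathscr X$. These are listed in \cite{LS}. In characteristic $2$ they are parabolic. In the other cases, their non-abelian composition factors are alternating, of Lie type in odd characteristic, $\Sp_6(2)$ or $\Omega_8^+(2)$.

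It therefore suffices to show that a group $G\in\mathscr C$ of least order that is not good is simple. Let $V$ be absolutely irreducible and orthogonal of even dimension with $\partial V=1$. It is faithful by minimality. Suppose that $N\ne G$ is a minimal normal subgroup. By Lemma \ref{Stable}, $V|_N$ has a real constituent $\theta$ of odd degree. It is $2$-rational by Theorem \ref{ILNT}. So $V$ is induced, with its form, from the $\theta$-isotypic component, which is a module for the inertia group. As $\partial V=1$, the inertia group has odd index and is not good. So it equals $G$.

Suppose that $N$ is abelian. Then it is central of order $2$ and acts by $-1$. Let $P$ be a Sylow $2$-subgroup. By Corollary \ref{Linear}, some real linear character of $P$ occurs in $V$. Its kernel is a complement to $N$ in $P$. By Gasch\"utz's theorem, $G=N\times G_1$. Then $G_1\cong G/N$ is not good, which is a contradiction.

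So $N$ is perfect. We extend $\theta$ canonically, as in \cite{NT}. Let $Y$ be an orthogonal $KN$-module affording $\theta$. Each $g\in G$ acts on the image of $N$ as conjugation by a similitude of $Y$. As $\dim Y$ is odd, exactly one scalar multiple of this similitude lies in $\mathrm{SO}(Y)$. This extends $N\to\mathrm{SO}(Y)$ to $G$. Hence $V=Y\otimes M$ for an absolutely irreducible orthogonal $K[G/N]$-module $M$ of even dimension. Now $\partial V=\partial M=0$, which is again a contradiction. The theorem follows by Lemma \ref{Stable}.
\end{proof}

\begin{remark}
If Parker's conjecture is false, then it already fails for an irreducible character of one of the $28$ simple groups in $\mathscr X$. Neither their covering groups nor their automorphism groups need to be considered. Our argument in characteristic $2$ rests on multiplicity-free models, and we know of no substitute for them in the large sporadic groups.
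\end{remark}

\end{document}
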